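\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\de}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\gkdim}{\operatorname{GKdim}}
\newcommand{\st}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\par\noindent\textbf{Proof.} }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\title{Bavula's conjecture for the first Weyl algebra via a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bavula conjectured that all endomorphisms of Weyl algebras in
characteristic $p$ are injective (BC). Makar-Limanov showed that BC holds
for $A_1$ and for symplectic Poisson algebras, and fails for $A_n$ with
$n>1$. This note gives short proofs of his three theorems. The main one
says that every homomorphism $A_1\to A_n$ is injective. We prove it by
linear algebra: a non-zero kernel would produce an $A_1$-module of finite
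dimension prime to $p$, and taking traces rules this out.
\end{abstract}

\maketitle

Throughout, $F$ is an arbitrary field of characteristic $p>0$, and
homomorphisms are $F$-linear and preserve $1$. We write $A_n$ for the
$n$-th Weyl algebra over $F$, with generators $x_1,\dots,x_n$,
$y_1,\dots,y_n$ and relations
\[
[x_i,y_j]=\delta_{ij},\qquad [x_i,x_j]=[y_i,y_j]=0 .
\]
Its commutative counterpart, the symplectic Poisson algebra $PS_n$, is the
polynomial ring in the same letters with the bracket
$\{f,g\}=\sum_i(\frac{\de f}{\de x_i}\frac{\de g}{\de y_i}
-\frac{\de f}{\de y_i}\frac{\de g}{\de x_i})$.
Endomorphisms of $PS_n$ are required to preserve this bracket.

In characteristic zero Weyl algebras are simple, so their endomorphisms
have no kernel. In characteristic $p$ they have many ideals, and BC, posed
in [B], predicted injectivity nonetheless. Theorems 1--3 below, which settle
the matter, are those of Makar-Limanov [ML] and carry his numbering. As
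Lauritzen and Thomsen [LT] point out, injectivity for endomorphisms of $A_1$
is already in Tsuchimoto's paper [T, Lemma 17]. We quote this from [LT] and
have not examined the proof in [T].

We know of two ways to obtain Theorem 2, the statement about $A_1\to A_n$.
In [ML] a descent on pairs of elements of the image ends at a pair with
algebraically independent leading forms, and the Gelfand--Kirillov dimension
of the image is then compared with that of its center. The other way, used
for instance by Bell and Rogalski [BR], works over an algebraically closed
field. There a finitely generated domain of Gelfand--Kirillov dimension one
is commutative, so it cannot be a quotient of $A_1$. This is quick to state,
but the difficulty sits in Tsen's theorem on division algebras over function
fields of curves.

The proof given here needs no division algebras, centers, growth estimates
or extension of $F$. It consists of one count of leading monomials and the
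equality $\operatorname{tr}(UV)=\operatorname{tr}(VU)$. No result is quoted
in the proofs of Theorems 1 and 2, and Theorem 3 quotes only two textbook
properties of Gelfand--Kirillov dimension.

\medskip

We begin with the usual facts about monomials. For
$(\mathbf i,\mathbf j)\in\N^{2n}$, where $\N=\{0,1,2,\dots\}$, put
$x^{\mathbf i}y^{\mathbf j}=x_1^{i_1}\cdots x_n^{i_n}y_1^{j_1}\cdots y_n^{j_n}$.

\st{Lemma on basis.} The elements $x^{\mathbf i}y^{\mathbf j}$ are an
$F$-basis of $A_n$.
\pf The relations show that they span. Let $A_n$ act on
$F[s_1,\dots,s_n,t_1,\dots,t_n]$ by $x_k\mapsto s_k$ and
$y_k\mapsto t_k-\de/\de s_k$. Then $x^{\mathbf i}y^{\mathbf j}$ sends $1$ to
$s^{\mathbf i}t^{\mathbf j}$, which gives independence.\done

Order $\N^{2n}$ by total degree, breaking ties lexicographically. For
$0\ne a\in A_n$ let $|a|\in\N^{2n}$, the \emph{exponent} of $a$, be the
largest $(\mathbf i,\mathbf j)$ such that $x^{\mathbf i}y^{\mathbf j}$ occurs
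in $a$. Reordering a product of generators changes it only by terms of lower
degree. Hence $A_n$ has no zero divisors and
\[
|ab|=|a|+|b| .
\]

The Poisson case is independent of the rest, and we treat it first.

\st{Theorem 1.} Every endomorphism $\varphi$ of $PS_n$ is injective.
\pf Extending scalars, we may take $F$ algebraically closed. Suppose
$f\ne0$ lies in $\ker\varphi$ and has least degree. It is not constant. Its
partial derivatives $\{f,y_i\}$ and $\{x_i,f\}$ lie in the kernel too, so
they vanish, and therefore $f=g^p$ for a polynomial $g$. Then
$\varphi(g)^p=0$, so $\varphi(g)=0$, although $\deg g<\deg f$.\done

\noindent\textbf{Remark 1.} This is the standard argument behind the Jacobian
criterion for algebraic independence, and we claim no novelty for it. Its
first half is the characteristic zero argument recalled in [ML]. See also
[LT], where Poisson endomorphisms are observed to be \'etale.

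\medskip

Theorem 2 depends on the following count.

\st{Lemma on codimension.} Let $B$ be a subalgebra of $A_n$, and let
$G\subset\Z^{2n}$ be the group generated by the exponents of its non-zero
elements. Then for every $a\in B\setminus F$
\[
\dim_F B/aB=[\,G:\Z|a|\,],
\]
where both sides may be infinite.
\pf Let $S$ be the set of exponents of $B$. It is closed under addition, and
the set of exponents of $aB$ is $|a|+S$. For each $s\in S$ choose an element
of $B$ with exponent $s$, taking it in $aB$ when $s\in|a|+S$. By successive
cancellation of leading terms, these elements form a basis of $B$, and those
with $s\in|a|+S$ form a basis of $aB$. So $\dim B/aB$ is the number of
elements of $S$ outside $|a|+S$.

Since $S\subset\N^{2n}$ and $|a|\neq0$, a coset of $\Z|a|$ that meets $S$
meets it in a progression $s,\ s+|a|,\ s+2|a|,\dots$, and only the first term
lies outside $|a|+S$. Thus $\dim B/aB$ is the size of the image of $S$ in
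$G/\Z|a|$. If this image is infinite, we are done. If it is finite, then it
is a subgroup, being closed under addition, and so it is all of
$G/\Z|a|$.\done

\noindent\textbf{Theorem 2.} Every homomorphism $\varphi:A_1\to A_n$ is
injective.
\pf Put $u=\varphi(x_1)$, $v=\varphi(y_1)$ and $B=\varphi(A_1)$, and let $G$
be as in the lemma. Since $[u,v]=1$, we have $u\notin F$.

Suppose that $\ker\varphi\neq0$. Then there is a relation
$\sum_{i\ge k}u^if_i(v)=0$, where the $f_i$ are polynomials and $f_k\ne0$.
Cancelling $u^k$ gives $f_k(v)\in uB$. As $B=F[v]+uB$, the space $B/uB$ is
spanned by the $v^j$ with $j<\deg f_k$. By the lemma, $\Z|u|$ has finite
index in the free abelian group $G$. Hence $G\cong\Z$.

The exponents of $B$ generate $G$, so some non-zero $a\in B$ has
$|a|\notin pG$. By the lemma again, $m=\dim B/aB$ is finite and prime to $p$.
Right multiplication by $u$ and by $v$ induces linear operators $U$ and $V$
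on $B/aB$, and $VU-UV$ is the identity. Taking traces gives $m=0$ in $F$, a
contradiction.\done

\noindent\textbf{Remark 2.} The ingredients are classical. Computing a
codimension from leading monomials goes back to Macaulay. When $G\cong\Z$, the
set $S\setminus(|a|+S)$ is the Ap\'ery set of a numerical semigroup [Ap].
Sorting operators by their degree modulo that of a fixed operator is familiar
from Amitsur's work on centralizers [Am]. The trace obstruction to $[V,U]=1$
is folklore, and the study of the image through its leading terms comes from
[ML]. What we have not seen elsewhere is the use of the module $B/aB$ to
combine these.

\medskip

We turn to the failure of BC for $n>1$. The elements $X_i=x_i^p$ and
$Y_i=y_i^p$ are central, because $[x_i^p,y_i]=px_i^{p-1}=0$ and
$[x_i,y_i^p]=py_i^{p-1}=0$. By the Lemma on basis they generate a polynomial
ring $Z$ in $2n$ variables, and $A_n$ is a finitely generated $Z$-module.

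The next lemma is a special case of Jacobson's formula [J, Ch.~V, \S7]. The
short derivation is borrowed from a computation in [ML].

\st{Lemma on $p$-th powers.} For $c,d\in Z$,
\[
(x_i+cy_i^{p-1}+d)^p=X_i+c^pY_i^{p-1}-c+d^p .
\]
\pf Drop the index $i$. Since $d$ is central, we may assume $d=0$. If
$[w,y]=1$, then $(yw)w^k=w^k(yw-k)$, and by induction
\[
y^pw^p=yw(yw-1)\cdots(yw-p+1)=(yw)^p-yw .
\]
Apply this to $w=x$ and to $w=x+cy^{p-1}$. In the second case $yw=yx+cY$ with
$cY$ central, so $Yw^p=YX+c^pY^p-cY$. Now cancel $Y$.\done

For example, take $c=X_2-X_1Y_2^{p-1}$ in $A_2$. The endomorphism that fixes
$y_1,y_2$ and sends $x_1\mapsto x_1+c$, $x_2\mapsto x_2+cy_2^{p-1}$ maps $X_1$
to $X_1+c^p$ and $X_2$ to $(X_1+c^p)Y_2^{p-1}$. It therefore annihilates $c$.
Up to signs and numbering this is the counterexample of [ML]. The
endomorphisms below also have the same shape as those in [ML]. The saving
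comes from prescribing their effect on $Z$ first, which removes the
commutator calculations.

We use two properties of Gelfand--Kirillov dimension. It does not change on
passing to a subalgebra over which the algebra is a finitely generated module
[KL, Proposition 5.5]. For a finitely generated commutative domain it equals
the transcendence degree [KL, Theorem 4.5]. Consequently, for every
endomorphism $\varphi$ of $A_n$,
\[
\gkdim\varphi(A_n)=\operatorname{trdeg}_F\varphi(Z).
\]

\st{Theorem 3.} Each of the numbers $n+1,\dots,2n$ equals
$\gkdim\varphi(A_n)$ for some endomorphism $\varphi$ of $A_n$. In particular,
BC is false for every $n>1$.
\pf Fix $m$ with $1\le m\le n$ and put $q_i=p^{i-1}$. Define elements of $Z$
by
\[
T_0=0,\qquad T_i=T_{i-1}+\bigl(X_i-T_{i-1}Y_i^{q_i-1}\bigr)^{q_i}
\quad(1\le i\le m),\qquad T=T_m .
\]
Fix $i\le m$ and work modulo the additive subgroup
$\{c^pY_i^{p-1}-c+d^p:\ c,d\in Z\}$ of $Z$. For all $c\in Z$ we have
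$c^p\equiv0$ and $c^pY_i^{p-1}\equiv c$. (These are the familiar relations of
the Cartier operator.) Iterating the second congruence gives
$c^{q_i}Y_i^{q_i-1}\equiv c$. The summands added after step $i$ are
$pq_i$-th powers, so
\[
T=T_{i-1}+\bigl(X_i-T_{i-1}Y_i^{q_i-1}+e^p\bigr)^{q_i}
\]
for some $e\in Z$. Therefore
\[
TY_i^{q_i-1}\equiv T_{i-1}Y_i^{q_i-1}
+\bigl(X_i-T_{i-1}Y_i^{q_i-1}+e^p\bigr)\equiv X_i .
\]
By the Lemma on $p$-th powers there are $c_i,d_i\in Z$ such that
\[
u_i=x_i+c_iy_i^{p-1}+d_i\qquad\text{satisfies}\qquad u_i^p=TY_i^{q_i-1}.
\]

Put $u_i=x_i$ for $i>m$. Since the $c_i$ and $d_i$ are central,
$[u_i,u_j]=0$ and $[u_i,y_j]=\delta_{ij}$. So $x_i\mapsto u_i$,
$y_i\mapsto y_i$ defines an endomorphism $\varphi$. As $u_1^p=T$,
\[
\varphi(Z)=F[T,X_{m+1},\dots,X_n,Y_1,\dots,Y_n].
\]
The polynomial $T$ has degree $q_m>0$ in $X_m$, so these generators are
algebraically independent. Hence $\gkdim\varphi(A_n)=2n-m+1$, which runs
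through $n+1,\dots,2n$ as $m$ varies. For $m\ge2$ the kernel of $\varphi$
contains the non-zero element $X_2-X_1Y_2^{p-1}$.\done

Makar-Limanov also conjectured that $\gkdim\varphi(A_n)>n$ for every
$\varphi$. We do not address this for $n>1$.

\bigskip
\begin{center}
{\bf References}
\end{center}

[Am] Amitsur, S. A. Commutative linear differential operators. Pacific J.
Math. 8 (1958), 1--10.

[Ap] Ap\'ery, R. Sur les branches superlin\'eaires des courbes alg\'ebriques.
C. R. Acad. Sci. Paris 222 (1946), 1198--1200.

[B] Bavula, V. V. The inversion formulae for automorphisms of polynomial
algebras and rings of differential operators in prime characteristic. J. Pure
Appl. Algebra 212 (2008), 2320--2337.

[BR] Bell, J. P.; Rogalski, D. Free subalgebras of division algebras over
uncountable fields. Math. Z. 277 (2014), 591--609; arXiv:1112.0041.

[J] Jacobson, N. Lie algebras. Interscience, New York, 1962.

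[KL] Krause, G. R.; Lenagan, T. H. Growth of algebras and Gelfand--Kirillov
dimension. Revised edition. Graduate Studies in Mathematics 22, Amer. Math.
Soc., 2000.

[LT] Lauritzen, N.; Thomsen, J. F. Lifts of endomorphisms of Weyl algebras
modulo $p^2$. arXiv:2601.23110.

[ML] Makar-Limanov, L. A conjecture of Bavula on homomorphisms of the Weyl
algebra. Linear Multilinear Algebra 60 (2012), 787--796; arXiv:1004.3028.

[T] Tsuchimoto, Y. Preliminaries on Dixmier conjecture. Mem. Fac. Sci. Kochi
Univ. Ser. A Math. 24 (2003), 43--59.

\end{document}
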